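# Synchronous chaotic motion of vertically excited planar elastic pendula

Claude

*Autonomous unpublished manuscript*

### Abstract

We consider $N$ identical planar elastic pendula hanging from a platform that is driven vertically by a harmonic force. For $N=2$, Kapitaniak, Perlikowski and Kapitaniak found synchronous periodic motions numerically and concluded that chaotic motion cannot synchronize. We prove that it can. For every $N\ge2$ there is an open set of parameters, and an open set of initial states, for which the pendula synchronize exponentially fast while every trajectory has a positive Lyapunov exponent. This holds both for rotating and for oscillating pendula, and all in-phase and anti-phase arrangements coexist. The proof reduces the exact equations of motion to the Shimizu–Morioka system.

*Keywords:* elastic pendulum, chaos synchronization, Lorenz attractor, averaging

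## 1 Introduction

A bob on a spring that is free to swing has two modes of motion, and these interact nonlinearly. The exchange of energy between them has been studied since the work of Vitt and Gorelik [2]; see also Lynch [3]. A pendulum carried by a forced oscillator acts back on its support, which gives rise to coexisting oscillations and rotations [4].

Kapitaniak, Perlikowski and Kapitaniak [1] placed two identical elastic pendula on one vertically forced oscillator. By numerical continuation they found stable in-phase and anti-phase oscillations and rotations, all of them periodic. They concluded that chaotic synchronization is impossible in this system, on the ground that both pendula receive the same signal from the platform. This agreed with earlier results for Duffing oscillators on an elastic beam [5]. Later studies of pendula on a common support deal with synchronous rotation [6, 7].

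Synchronous chaos is familiar in other settings. Pecora and Carroll [8] showed that a common signal synchronizes subsystems whose conditional Lyapunov exponents are negative. There are numerical examples for chaotic oscillators coupled through a dynamic environment [9] and for directly coupled parametric pendula [10]. For a single driven pendulum, chaos has been proved with computer assistance [11]. We know of no earlier example, numerical or rigorous, of stable synchronous chaos in the model of [1].

Here we prove that this model has stable synchronous chaos, for any number of pendula and for both types of motion. The chaos is robust. It persists on an open set of parameters, and no stable periodic solution is hidden in the trapping region.

The proof uses known tools: averaging over an attracting periodic motion [12], the averaged Lagrangian of synchronization theory [13], and the Shimizu–Morioka system [14] as a normal form [15, 16]. Capiński, Turaev and Zgliczyński [17] proved that this system has a Lorenz attractor, and their theorem is our only computer-assisted ingredient. The persistence of such attractors under periodic perturbation is due to Turaev and Shilnikov [18]. What is new is the mechanical regime that produces the normal form with transversally stable pendula, the verification of its coefficients, and the resulting theorem.

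Sec. 2 presents the model and its synchronous states. Sec. 3 states and proves the theorem. Sec. 4 discusses its scope.

## 2 Model of the system

A platform of mass $M$ moves vertically on a spring $k_1$ and a damper $c_1$ under the force $F_0\cos\nu t$. Its downward displacement from static equilibrium is $y$. It carries $N$ pendula with bob mass $m$, rest length $l_0$, stiffness $k_2$, angular damping $c_2$ and radial damping $c_3$. Pendulum $j$ has length $r_j$ and angle $\varphi_j$.

We measure length in a fixed unit $L$ and time in the unit $1/\omega$, where $\omega=\nu/2$. With $w=G-\ddot y$, the equations of motion are

$$r_j^2\ddot\varphi_j+2r_j\dot r_j\dot\varphi_j+\delta\dot\varphi_j+wr_j\sin\varphi_j=0,\tag{1}$$

$$\ddot r_j+\frac{\dot r_j}{\kappa\mu}+k(r_j-\ell)=r_j\dot\varphi_j^2+w\cos\varphi_j,\tag{2}$$

$$\ddot y+2\mu\gamma\dot y+(1+2\mu\sigma)y+\frac{\mu}{N}\sum_{j=1}^N\frac{d^2}{dt^2}(r_j\cos\varphi_j)=-\frac34A\cos2t.\tag{3}$$

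Writing $M_t=M+Nm$, the parameters are

$$\mu=\frac{Nm}{M_t},\quad G=\frac{g}{L\omega^2},\quad \delta=\frac{c_2}{mL^2\omega},\quad k=\frac{k_2}{m\omega^2},\quad \ell=\frac{l_0}{L},\quad \frac1{\kappa\mu}=\frac{c_3}{m\omega},$$

$$2\mu\gamma=\frac{c_1}{M_t\omega},\qquad 1+2\mu\sigma=\frac{k_1}{M_t\omega^2},\qquad \frac34|A|=\frac{F_0}{M_tL\omega^2}.$$

Either sign of $A$ is allowed, since the sign changes when the time origin moves by half a forcing period. For $N=2$ these are Eqs. (4)–(8) of [1], rescaled and without approximation.

The equations are unchanged by permutations of the pendula and by each reflection $\varphi_j\mapsto-\varphi_j$. The set $\Sigma$ on which all pendula have the same state is therefore invariant. It carries the in-phase motions, and reflections turn these into anti-phase motions.

Perturbations of a synchronous motion are of two kinds. Those that sum to zero over the pendula exert no force on the platform at first order, and they evolve as for one pendulum under a prescribed $w(t)$. Those that are equal for all pendula also change $w$. Synchronization requires decay of the first kind, while chaos requires growth of the second. The two requirements are compatible when the instability comes from the feedback through the platform.

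## 3 Stability of synchronous motion

**Theorem.** *Fix $N\ge2$ and a type of motion, rotation or oscillation. There is a non-empty open set of positive values of $(M,m,l_0,k_1,k_2,c_1,c_2,c_3,g,F_0,\nu)$ with the following property. For each of them there are a multiple $T$ of the forcing period and a non-empty bounded open set $U$ of initial states, such that the time-$T$ map $\Pi$ of (1)–(3) sends $\overline U$ into $U$, and:*

*(a) On every solution starting in $U$ the pendula move in the chosen way. They either make one turn per forcing period on average, or swing with $|\varphi_j|<\pi$ once per two forcing periods.*

*(b) There are $C,c>0$ such that on every such solution, for all $i,j$ and $t\ge0$,*
$$|\varphi_i-\varphi_j|+|\dot\varphi_i-\dot\varphi_j|+|r_i-r_j|+|\dot r_i-\dot r_j|\le Ce^{-ct}.$$

*(c) Every $z\in U$ satisfies $\liminf_{n\to\infty}\frac1n\log\|D\Pi^n(z)\|\ge\log2$.*

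*(d) The attractor $\Lambda=\bigcap_{n\ge0}\Pi^n(\overline U)$ lies in $\Sigma$, and $\Pi|_\Lambda$ has topological entropy at least $\log4$.*

*(e) The $2^N$ images of $U$ under reflections are disjoint. Each has the same properties, with $\varphi_j$ replaced by $\pm\varphi_j$.*

The construction uses light bobs, strong radial damping, and a platform whose natural frequency is close to $\nu/2$. Parameters are fixed in the order $G$, $A$, $\varepsilon$, $\delta$, $\mu$, where $\varepsilon$ is a scaling parameter introduced in Sec. 3.3. Angle brackets denote the mean over $0\le t\le2\pi$. The letters $C,c$ denote positive constants that may change from line to line.

### 3.1 Periodic motion of a pendulum of frozen length

Let $\varphi_0$ be the odd solution of $\ddot\varphi+G\sin\varphi=0$ with $\dot\varphi_0(0)>0$ and one of the following properties:

- *Rotation* ($G>0$): $\varphi_0(t+\pi)=\varphi_0(t)+2\pi$.
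- *Oscillation* ($G>1$): the least period is $2\pi$, so that $\varphi_0(t+\pi)=-\varphi_0(t)$.

The frequency $\Omega$ of the free pendulum has a non-zero derivative $\Omega_I$ with respect to the action, positive for rotations and negative for oscillations. Hence $\varphi_0$ is analytic in $G$. The rotation extends analytically through $G=0$.

For constant $a,b,r$, consider

$$r^2\ddot\varphi+\delta\dot\varphi+w_0r\sin\varphi=0,\qquad w_0=G+A\cos2t+a\cos t+b\sin t.\tag{4}$$

**Lemma 1.** *Let $A$ be small with $A\Omega_I>0$. For $(a,b,r,\delta)$ near $(0,0,1,0)$, Eq. (4) has a locally unique solution $\varphi_*(t;a,b,r,\delta)$ with $\varphi_*-\varphi_0$ small and $2\pi$-periodic. It is analytic in the parameters, and its Floquet multipliers are non-real with modulus $e^{-\pi\delta/r^2}$.*

*Proof.* First take $a=b=\delta=0$ and $r=1$. Impose $\varphi(0)=0$, together with $\varphi(\pi/2)=\pi$ for rotation or $\dot\varphi(\pi/2)=0$ for oscillation. Since $\Omega_I\ne0$, the implicit function theorem gives a solution that is analytic in $(G,A)$, including at $A=0$. The function $\cos2t$ is even about $0$ and about $\pi/2$. So this solution is odd and has the same half-period symmetry as $\varphi_0$.

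In action–angle variables $(I,\vartheta)$, the period map advances $\vartheta$ by $2\pi\Omega(I)+O(A)$. On the unperturbed orbit it changes $I$ by

$$A\,\partial_\vartheta\int_0^{2\pi}\cos2t\,\cos\varphi_0(t+\vartheta/\Omega)\,dt+O(A^2)=2\pi Ac_*\,\partial_\vartheta\cos(2\vartheta/\Omega)+O(A^2),$$

where $c_*=\langle\cos2t\cos\varphi_0\rangle$. We have $c_*>0$, because $\cos\varphi_0$ is even, $\pi$-periodic and decreasing on $(0,\pi/2)$. The monodromy matrix $\mathcal M$ has determinant one, so

$$2-\operatorname{tr}\mathcal M=\det(\mathcal M-\mathrm{Id})=16\pi^2c_*A\,\Omega_I/\Omega^2+O(A^2).$$

This is small and positive, so the multipliers are non-real. The solution therefore continues uniquely in $(a,b,r,\delta)$. Its multipliers remain conjugate, and their product is $e^{-2\pi\delta/r^2}$ by Liouville's formula. ∎

For $\delta=0$ define the averaged Lagrangian

$$S(a,b,r)=\left\langle\tfrac12r^2\dot\varphi_*^2+w_0r\cos\varphi_*\right\rangle .$$

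Since $\varphi_*$ is a critical point of this functional,

$$S_a=\langle r\cos\varphi_*\cos t\rangle,\qquad S_b=\langle r\cos\varphi_*\sin t\rangle,\qquad S_r=\langle r\dot\varphi_*^2+w_0\cos\varphi_*\rangle.\tag{5}$$

The shift $t\mapsto t+\pi$ reverses $(a,b)$, and the reversal $t\mapsto-t$ reverses $b$. By uniqueness, $S$ is even in each of $a$ and $b$. Thus

$$S=S_0(r)+\tfrac12p(r)a^2+\tfrac12q(r)b^2+O\big((a^2+b^2)^2\big).\tag{6}$$

**Lemma 2.** *For rotation, let $G$ be any positive number outside a certain discrete set. For oscillation, let $G$ be any sufficiently large number outside a certain discrete set. Then, for small $A$ as in Lemma 1, the following hold at $r=1$:*

$$p\ne q,\qquad p'\ne0,\qquad q'\ne0,\qquad S_0''>0,\qquad S_0''>S_0'.\tag{7}$$

*Proof.* **Reduction to $A=0$.** At $a=b=\delta=0$ put

$$\mathcal L=\frac{d^2}{dt^2}+\frac{G+A\cos2t}{r}\cos\varphi_*,\qquad \psi_1=\cos t\,\sin\varphi_*,\qquad \psi_2=\sin t\,\sin\varphi_* .$$

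Differentiating (4) gives $\mathcal L(r\partial_a\varphi_*)=-\psi_1$ and $\mathcal L(r\partial_b\varphi_*)=-\psi_2$. By (5),

$$p=\langle\psi_1\mathcal L^{-1}\psi_1\rangle,\qquad q=\langle\psi_2\mathcal L^{-1}\psi_2\rangle.$$

The functions $\psi_i$ are $\pi$-antiperiodic for rotation and $\pi$-periodic for oscillation. At $A=0$ the equation $\mathcal L\chi=0$ has the solution $\dot\varphi_0$, which has the opposite parity. The two multipliers over time $\pi$ have product one, so both equal the multiplier of $\dot\varphi_0$. Hence $\mathcal L$ is invertible on the class containing $\psi_i$, even at $A=0$.

It follows that $S_0,p,q$ extend analytically to $(r,A)$ near $(1,0)$, and it suffices to check (7) at $A=0$. There $p$ and $q$ depend only on $G/r$.

**The first three conditions.** By analyticity, it is enough to show that $p$ and $q$ are distinct, non-constant functions of $G$ at $r=1$.

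For rotation, $\varphi_0=2t+\frac G4\sin2t+O(G^2)$. Up to $O(G^2)$ we have $\mathcal L=d^2/dt^2+G\cos2t$ and

$$\psi_1=\tfrac12(\sin t+\sin3t)+\tfrac G{16}(\sin3t+\sin5t),\qquad \psi_2=\tfrac12(\cos t-\cos3t)+\tfrac G{16}(\cos3t-\cos5t).$$

Write $\psi_i=\psi^{(0)}+G\psi^{(1)}$ and solve $\ddot\chi=-\psi^{(0)}$. This gives $\chi=\frac12\sin t+\frac1{18}\sin3t$ for $i=1$, and $\chi=\frac12\cos t-\frac1{18}\cos3t$ for $i=2$. Then

$$\langle\psi_i\mathcal L^{-1}\psi_i\rangle=-\langle\psi^{(0)}\chi\rangle-G\big(2\langle\psi^{(1)}\chi\rangle+\langle\chi^2\cos2t\rangle\big)+O(G^2).$$

The three means on the right are $\frac5{36}$, $\pm\frac1{576}$ and $\mp\frac7{144}$, with the upper signs for $i=1$. Therefore

$$p=-\tfrac5{36}+\tfrac{13}{288}G+O(G^2),\qquad q=-\tfrac5{36}-\tfrac{13}{288}G+O(G^2).$$

For oscillation of small amplitude $a_0$, we have $\varphi_0=a_0\sin t+O(a_0^3)$ and $G=1+a_0^2/8+O(a_0^4)$. To leading order, $\mathcal L=d^2/dt^2+1$, $\psi_1=\frac{a_0}2\sin2t$ and $\psi_2=\frac{a_0}2(1-\cos2t)$. Therefore

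$$p=-\tfrac1{24}a_0^2+O(a_0^4),\qquad q=\tfrac5{24}a_0^2+O(a_0^4).$$

In both cases $p$ and $q$ are distinct and non-constant.

**The last two conditions.** Put $W=\langle\dot\varphi_0^2\rangle$ and $B=\langle\cos\varphi_0\rangle$. Then $S_0(r)=r^2R(G/r)$ with $R=\frac12W+GB$. Stationarity gives $R_G=B$, so $W_G=-2GB_G$. At $r=1$,

$$S_0''=W+G^2B_G=W-\tfrac12GW_G,\qquad S_0''-S_0'=G^2B_G-GB=G^3(B/G)_G.$$

Let $K(h)$ and $E(h)$ be the complete elliptic integrals with parameter $h\in(0,1)$, and put $h_c=1-h$. We use $2hh_cK_h=E-h_cK$ and $2hE_h=E-K$.

For rotation, $\sin(\varphi_0/2)=\operatorname{sn}(t\sqrt{G/h})$. Hence

$$G=\frac{4hK^2}{\pi^2},\qquad W=\frac{16KE}{\pi^2},\qquad B=1-\frac{2(K-E)}{hK}.$$

Differentiation gives $W_G=2(E^2-h_cK^2)/(hKE)$, and so

$$S_0''=\frac{4K}{\pi^2E}\,(3E^2+h_cK^2)>0.$$

Landen's transformation, with $\sqrt{h_1}=(1-\sqrt{h_c})/(1+\sqrt{h_c})$, gives

$$-\frac BG=\frac{\pi^2}{16}\,\frac{\mathsf D(h_1)}{K(h_1)^3},\qquad \mathsf D(h_1)=\int_0^{\pi/2}\frac{\sin^2x\,dx}{\sqrt{1-h_1\sin^2x}}.$$

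The integrals show that $\mathsf D\ge K/2$ and $0<d\mathsf D/dh_1\le dK/dh_1$. Thus $\mathsf D/K^3$ has a negative logarithmic derivative. Since $G$ increases with $h_1$, we obtain $(B/G)_G>0$ for all $G>0$.

For oscillation, $\sin(\varphi_0/2)=\sqrt h\operatorname{sn}(t\sqrt G)$. With $\beta=E/K-h_c$,

$$G=\frac{4K^2}{\pi^2},\qquad W=4G\beta,\qquad B=2\beta+2h_c-1,\qquad GB_G=-\beta-\frac{hh_c}{\beta}.$$

Consequently

$$\frac{S_0''}{G}=3\beta-\frac{hh_c}\beta,\qquad \frac{S_0''-S_0'}{G}=1-3\beta-2h_c-\frac{hh_c}\beta .$$

As $G\to\infty$ we have $h\to1$, $\beta\to0^+$ and $h_c/\beta^2\to0$. Both expressions are therefore positive for large $G$. ∎

From now on $G$ and $A$ are fixed so that Lemma 1 and (7) hold.

### 3.2 Averaged equations

Introduce the platform amplitudes $a,b$ and the damper forces $\tau_j$ by

$$y=\tfrac A4\cos2t+a\cos t+b\sin t,\qquad \dot y=-\tfrac A2\sin2t-a\sin t+b\cos t,\qquad \dot r_j=\kappa\mu\tau_j .$$

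Let $\Gamma=-2\gamma\dot y-2\sigma y-\frac1N\sum_j\frac{d^2}{dt^2}(r_j\cos\varphi_j)$. Eq. (3) becomes

$$\dot a=-\mu\Gamma\sin t,\qquad \dot b=\mu\Gamma\cos t,\qquad w=w_0-\mu\Gamma .$$

Eliminating the accelerations by means of (1) and (2) gives

$$(1-\mu)\Gamma=-2\gamma\dot y-2\sigma y-w_0+\frac1N\sum_j\Big[\big(\tau_j+k(r_j-\ell)\big)\cos\varphi_j-\frac{\delta\dot\varphi_j\sin\varphi_j}{r_j}\Big].$$

So $\Gamma$ is smooth in all its variables up to $\mu=0$. Eq. (2) reads

$$\kappa\mu\dot\tau_j=-\tau_j+H_j-\mu\Gamma\cos\varphi_j,\qquad H_j=r_j\dot\varphi_j^2+w_0\cos\varphi_j-k(r_j-\ell).$$

Write $\varphi_{*j}=\varphi_*(t;a,b,r_j,\delta)$, and use the coordinates

$$s=(a,b,r_1,\dots,r_N),\qquad u_j=(\varphi_j-\varphi_{*j},\ \dot\varphi_j-\partial_t\varphi_{*j}),\qquad v_j=\tau_j-H_j .$$

In these coordinates the exact equations have the form

$$\dot s=\mu f,\qquad \dot u=F(t,s,u)+\mu F_1,\qquad \dot v=-\frac{v}{\kappa\mu}+F_2 .\tag{8}$$

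Here $f,F_1,F_2$ are smooth functions of $(t,s,u,v,\mu)$, all functions are $2\pi$-periodic in $t$, and $F(t,s,0)=0$. For $\delta>0$, Lemma 1 shows that the multipliers of $J(t,s)=F_u(t,s,0)$ lie inside the unit circle.

Let $f_0(t,s)$ be the value of $f$ at $u=v=\mu=0$. The *averaged system* is $ds/dt_1=\langle f_0\rangle$, where $t_1=\mu t$.

At $u=v=\mu=0$ we have $\Gamma=-2\gamma\dot y-2\sigma y-\frac1N\sum_j r_j\partial_t^2\cos\varphi_{*j}$. Integrate twice by parts and use (5). At $\delta=0$ the averaged system is then

$$\begin{aligned}
\frac{da}{dt_1}&=-\gamma a+\sigma b-\frac1N\sum_jS_b(a,b,r_j),\\
\frac{db}{dt_1}&=-\gamma b-\sigma a+\frac1N\sum_jS_a(a,b,r_j),\\
\frac{dr_j}{dt_1}&=\kappa\big[S_r(a,b,r_j)-k(r_j-\ell)\big].
\end{aligned}\tag{9}$$

For small $\delta$, the averaged vector field differs from (9) by $O(\delta)$ in $C^1$.

The next lemma is a $C^1$ form of the averaging theorem of [12], with one additional time scale.

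**Lemma 3.** *Fix $\delta>0$ and $\Theta>0$. Let $\mathcal Q$ be a compact set of initial values whose averaged solutions $\hat s(t_1)$ stay, for $0\le t_1\le\Theta$, in the open set where Lemma 1 applies. Put $T=2\pi\lfloor\Theta/(2\pi\mu)\rfloor$. For every small $\rho>0$, the time-$T$ map of (8) converges as $\mu\to0$ to*
$$(s,u,v)\mapsto(\hat s(\Theta),0,0)$$
*in $C^1$ on $\mathcal Q\times\{|u|,|v|\le\rho\}$. Throughout $[0,T]$ we have $s(t)=\hat s(\mu t)+O(\mu)$ and $|u|\le C(\rho+\mu)$.*

*Proof.* The equation $Q_t+J^{\mathsf T}Q+QJ=-\mathrm{Id}$ has a positive definite $2\pi$-periodic solution $Q(t,s)$ that is smooth in $s$. Put $\|u\|=(u^{\mathsf T}Qu)^{1/2}$.

Suppose that $s$ stays near the averaged solution, $u$ is small and $|v|\le1$. Then $\frac d{dt}\|u\|\le-c\|u\|+C\mu$, and

$$|u|\le C(\rho e^{-ct}+\mu),\qquad |v|\le\rho e^{-t/(\kappa\mu)}+C\mu.\tag{10}$$

Thus $\int_0^T(|u|+|v|+\mu)\,dt\le C$. It follows that $\dot s-\mu f_0(t,s)$ has integral $O(\mu)$ in absolute value.

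The substitution $s=\tilde s+\mu\int_0^t(f_0-\langle f_0\rangle)(t',\tilde s)\,dt'$ and Gronwall's inequality now give $s(t)=\hat s(\mu t)+O(\mu)$. For small $\rho$ and $\mu$, these bounds keep the solution strictly inside the region assumed. They therefore hold on all of $[0,T]$.

Let $(s^1,u^1,v^1)$ solve the variational equations with initial norm one, and let $n(t)$ be its norm. Since $F_s$ and $F_u-J$ are $O(|u|)$,

$$\begin{aligned}
\dot u^1&=Ju^1+O\big((|u|+\mu)n\big),\qquad \dot v^1=-v^1/(\kappa\mu)+O(n),\\
\dot s^1&=\mu\,\partial_sf_0(t,s)\,s^1+\mu\,O\big(|u^1|+|v^1|+(|u|+|v|+\mu)n\big).
\end{aligned}$$

Let $n_*(t)=\sup_{[0,t]}(|s^1|+\|u^1\|)$. For small $\mu$, the equation for $v^1$ gives $|v^1|\le C(1+n_*)$. The other two equations then give

$$n_*(t)\le C+C\int_0^t(|u|+\mu)(1+n_*)\,dt'.$$

By Gronwall's inequality, $n$ is bounded on $[0,T]$ uniformly in $\mu$. Substituting this bound back yields

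$$|u^1|\le C(e^{-ct/2}+\mu),\qquad |v^1|\le C(e^{-t/(\kappa\mu)}+\mu).$$

The remainder in the equation for $s^1$ therefore has integral $O(\mu)$. Averaging this linear equation as above gives $s^1(t)=D\hat s(\mu t)\,s^1(0)+O(\mu)$. Setting $t=T$ completes the proof. ∎

### 3.3 The Shimizu–Morioka limit

The Shimizu–Morioka system is

$$X'=Y,\qquad Y'=X-\lambda Y-XZ,\qquad Z'=-\alpha Z+X^2.\tag{11}$$

We use the following form of the main theorem of [17]; see Secs. 1.1–1.3 there.

> There are $\alpha,\lambda>0$ for which (11) has a bounded, strictly forward-invariant domain on which the flow is pseudohyperbolic. In particular, its maximal invariant set $\Lambda_0$ carries a continuous invariant splitting $E^s\oplus E^c$, of dimensions 1 and 2, with three properties. Vectors in $E^s$ contract exponentially. The ratio of the growth in $E^s$ to the least growth in $E^c$ decays exponentially. Areas in $E^c$ expand exponentially. All these estimates are uniform.

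Fix such $\alpha$ and $\lambda$.

The replacement $(a,b)\mapsto(b,-a)$ preserves the form of (9) and exchanges $p$ and $q$. By (7) we may therefore assume $\Delta=q(1)-p(1)>0$. Put $p_1=p'(1)\ne0$. For small $\varepsilon>0$ choose

$$\kappa=\frac{2}{\Delta p_1^2},\quad \gamma=\frac{\varepsilon\lambda}2,\quad \sigma=p(1)+\frac{\varepsilon^2}{\Delta}\Big(1+\frac{\lambda^2}4\Big),\quad k=S_0''(1)+\frac{\varepsilon\alpha}{\kappa},\quad \ell=1-\frac{S_0'(1)}k.\tag{12}$$

The last two inequalities in (7) ensure $k>0$ and $\ell>0$. So all physical constants are positive when $\delta>0$ and $\mu>0$ is small.

Rescale the variables by

$$a=\varepsilon^{3/2}X,\qquad b=-\frac{\varepsilon^{5/2}}{\Delta}\Big(Y+\frac\lambda2X\Big),\qquad r_j=1+\frac{\varepsilon^2Z_j}{\Delta p_1},\qquad t_2=\varepsilon t_1 .$$

A bar will denote the mean over $j$.

**Lemma 4.** *With the parameters (12), system (9) in the time $t_2$ is $O(\varepsilon)$-close, in $C^1$ on compact sets, to*

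$$X'=Y,\qquad Y'=X-\lambda Y-X\bar Z,\qquad Z_j'=-\alpha Z_j+X^2.\tag{13}$$

*Proof.* Insert (6) and (12) into (9). The result is

$$\begin{aligned}
da/dt_1&=-\gamma a-\Delta b+O(\varepsilon^{9/2}),\\
db/dt_1&=-\gamma b+\big[p(1)-\sigma+p_1(\bar r-1)\big]a+O(\varepsilon^{9/2}),\\
dr_j/dt_1&=-\varepsilon\alpha(r_j-1)+\tfrac12\kappa p_1a^2+O(\varepsilon^4).
\end{aligned}$$

The remainders obey the same bounds after differentiation in $X,Y,Z_j$. Divide the three lines by $\varepsilon^{5/2}$, $-\varepsilon^{7/2}/\Delta$ and $\varepsilon^3/(\Delta p_1)$, respectively.

The first line gives $X'=Y+O(\varepsilon^2)$. The third gives $Z_j'=-\alpha Z_j+X^2+O(\varepsilon)$. The second gives

$$Y'+\tfrac\lambda2X'=-\tfrac\lambda2\big(Y+\tfrac\lambda2X\big)+\big(1+\tfrac{\lambda^2}4-\bar Z\big)X+O(\varepsilon),$$

which is the remaining equation of (13). ∎

In (13), the point $x=(X,Y,\bar Z)$ obeys (11), while $Z_j-\bar Z$ decays like $e^{-\alpha t_2}$. This is the mechanism of synchronous chaos.

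The transverse rate $\alpha$ need not exceed the contraction that occurs within $E^c$. For this reason we cannot simply appeal to the persistence theorem of [18] in the full phase space. We use the following quantitative statement instead.

**Lemma 5.** *Let $\Psi$ be the time-$\theta$ map of (11), with $\theta$ sufficiently large. There are a compact neighbourhood $\mathcal N$ of $\Lambda_0$ and a continuous field of closed cones $\mathcal K(x)$ on $\mathcal N$, each containing a plane in its interior (apart from the origin), such that:*

1. *$\Psi(\mathcal N)\subset\operatorname{int}\mathcal N$;*
2. *$D\Psi(x)$ maps $\mathcal K(x)\setminus\{0\}$ into the interior of $\mathcal K(\Psi x)$;*
3. *$|D\Psi\,\xi|\ge e^{-5\alpha\theta/4}|\xi|$ for $\xi\in\mathcal K(x)$;*
4. *$D\Psi$ multiplies area by at least $8$ on every plane in $\mathcal K(x)$.*

*Proof.* We first show that both Lyapunov exponents on $E^c$ are at least $-\alpha$ for every ergodic measure on $\Lambda_0$. There are three cases.

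- The measure is not concentrated at an equilibrium. The flow direction then has exponent zero, and this exponent belongs to $E^c$. The other exponent on $E^c$ is positive, because areas expand.
- The measure is concentrated at the origin. The eigenvalues there are $-\alpha$ and two real numbers of opposite signs. The plane $E^c$ carries the two largest.
- The measure is concentrated at $(\pm\sqrt\alpha,0,1)$. The characteristic polynomial $z^3+(\alpha+\lambda)z^2+\alpha\lambda z+2\alpha$ has no positive root. Area expansion then forces $E^c$ to carry a conjugate pair with positive real part.

The semi-uniform subadditive ergodic theorem [19] says that a strict upper bound on the top exponent of a continuous linear cocycle, valid for all ergodic measures on a compact set, gives a uniform exponential bound on its norm. Apply it to the inverse of the linearized flow on $E^c$. It shows that over a time $t_2$, vectors in $E^c$ are multiplied by at least $ce^{-9\alpha t_2/8}$.

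Put $\mathcal K=\{\xi^s+\xi^c:|\xi^s|\le|\xi^c|\}$. On this cone, the projection to $E^c$ distorts lengths and areas by bounded factors. For large $\theta$, statements 2–4 therefore hold strictly on $\Lambda_0$. After a continuous extension of the splitting, they hold near $\Lambda_0$. Finally, $\Lambda_0$ is asymptotically stable, so it has arbitrarily small neighbourhoods satisfying statement 1. ∎

We fix $\theta$ as in Lemma 5, large enough that also $e^{-0.15\alpha\theta}\le\frac14$.

### 3.4 Synchronization and chaos in the full system

We now prove the Theorem. Use the coordinates $(x,\eta,\zeta)$, where $x=(X,Y,\bar Z)$, $\eta=(\bar u,\bar v)$, and $\zeta$ collects the deviations of $(Z_j,u_j,v_j)$ from their means. Then $\Sigma=\{\zeta=0\}$. Permutations of the pendula act only on $\zeta$, and the average of $\zeta$ over all permutations is zero. Put

$$\mathcal B=\mathcal N\times\{|\eta|\le\rho\}\times\{|\zeta|\le\rho\},\qquad \Pi_0(x,\eta,\zeta)=\big(\Psi(x),\,0,\,e^{-\alpha\theta}P\zeta\big),$$

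where $P$ is the orthogonal projection onto the $Z$-components of $\zeta$.

**Choice of parameters.** Let $\varepsilon_0>0$ be a tolerance. The smallness required of it below depends only on the objects in Lemma 5.

By Lemma 4, we can choose $\varepsilon$ and then $\delta>0$ so that the averaged map over the time $\Theta=\theta/\varepsilon$ is $\varepsilon_0/2$-close in $C^1$ to the time-$\theta$ map of (13). We require this for $x\in\mathcal N$ and $|P\zeta|\le1$. Next choose $\rho\le1$ small enough for Lemma 3, and finally choose $\mu$ small. The exact time-$T$ map $\Pi$ then satisfies

$$\|\Pi-\Pi_0\|_{C^1(\mathcal B)}<\varepsilon_0,\qquad |\Pi^\eta|<\rho\ \text{ on }\mathcal B.\tag{14}$$

Here superscripts denote components.

**Trapping and synchronization.** Since $\Sigma$ is invariant, $\Pi^\zeta(x,\eta,0)=0$. For small $\varepsilon_0$, (14) gives $\|\partial_\zeta\Pi^\zeta\|\le e^{-0.9\alpha\theta}$. Hence

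$$|\Pi^\zeta(x,\eta,\zeta)|\le e^{-0.9\alpha\theta}|\zeta|.\tag{15}$$

Together with (14) and statement 1 of Lemma 5, this shows that $\Pi(\mathcal B)\subset U:=\operatorname{int}\mathcal B$. The flow is uniformly Lipschitz over one interval of length $T$ and preserves $\Sigma$. So (15) proves (b), and also $\Lambda\subset\Sigma$.

By Lemmas 1 and 3, $(\varphi_j,\dot\varphi_j)$ stays uniformly close to $(\varphi_0,\dot\varphi_0)$ for all $t\ge0$, provided the small parameters are small enough. This proves (a). It also shows that $\dot\varphi_j(0)>0$ on $U$. The reflected sets are thus distinguished by the signs of $\dot\varphi_j(0)$, which proves (e).

**A positive exponent on every trajectory.** On $\Sigma$, the linear map $\partial_\zeta\Pi^{(x,\eta)}$ is invariant under permutations of its argument. Averaging over the permutations shows that it vanishes there. Hence

$$\|\partial_\zeta\Pi^{(x,\eta)}\|\le C|\zeta|\quad\text{on }\mathcal B.\tag{16}$$

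Take any orbit $(x_n,\eta_n,\zeta_n)$ in $U$. At step $n$, write a tangent vector as $(x^1,\eta^1,\zeta^1)$, and replace its last component by

$$\tilde\zeta^1=e^{-\alpha\theta n/2}\zeta^1 .$$

In these weighted coordinates, the blocks of $D\Pi$ obey the following bounds.

- The block $x^1\to x^1$ is within $\varepsilon_0$ of $D\Psi(x_n)$.
- The block $\tilde\zeta^1\to\tilde\zeta^1$ has norm at most $e^{-1.4\alpha\theta}$.
- The block $\tilde\zeta^1\to(x^1,\eta^1)$ has norm at most $Ce^{\alpha\theta n/2}|\zeta_n|\le Ce^{-0.4\alpha\theta n}$, by (15) and (16). This is less than $\varepsilon_0$ for all $n\ge n_0$, for some $n_0$.
- All other blocks have norm at most $\varepsilon_0$.

Consider the cones

$$\widehat{\mathcal K}_n=\big\{x^1\in\mathcal K(x_n),\ \ |\eta^1|+|\tilde\zeta^1|\le|x^1|\big\}.$$

Let $n\ge n_0$, and take a vector in $\widehat{\mathcal K}_n$. The first component of its image is $D\Psi(x_n)x^1+O(\varepsilon_0)|x^1|$. For small $\varepsilon_0$, statements 2 and 3 of Lemma 5 and compactness show that this component lies in $\mathcal K(x_{n+1})$ and has length at least $\frac12e^{-5\alpha\theta/4}|x^1|$.

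The other components of the image have total length at most $(e^{-1.4\alpha\theta}+O(\varepsilon_0))|x^1|$. This is smaller, by the choice of $\theta$. Therefore $D\Pi\,\widehat{\mathcal K}_n\subset\widehat{\mathcal K}_{n+1}$.

A plane in $\widehat{\mathcal K}_n$ is a graph over a plane in $\mathcal K(x_n)$. On the latter plane, $D\Pi$ induces the map $D\Psi(x_n)+O(\varepsilon_0)$. By statement 4 of Lemma 5, the area of the projection to $x$-space is multiplied by at least $4$ at each step.

The weights do not affect the $x$-components, and $D\Pi^{n_0}$ is invertible. Hence $\|D\Pi^n\|^2\ge c\,4^n$, which proves (c).

**Entropy.** Take a small flat disc in $U\cap\{\eta=0,\ \zeta=0\}$ that is tangent to the cones $\mathcal K$. On $\Sigma$ the preceding argument applies with $n_0=0$. So the $n$-th image of the disc has area at least $c\,4^n$.

We use Yomdin's theorem [20] in its local form. For a $C^\infty$ map, consider the part of a smooth disc that lies in one dynamical ball of length $n$ and radius $\varrho$. The area of its $n$-th image grows at an exponential rate that tends to zero with $\varrho$, uniformly in the centre of the ball.

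The number of such balls needed to cover our disc therefore grows at a rate of at least $\log4-o(1)$ as $\varrho\to0$. So $\Pi|_{\mathcal B}$ has entropy at least $\log4$. All invariant measures are supported on $\Lambda$, and the variational principle gives (d).

**Openness.** Freeze the coordinates and the dimensionless time $T$. The arguments above use the symmetries of (1)–(3), the strict inequalities (14) on a compact set, and closeness to $\varphi_0$ over one interval of length $T$. All of these survive a small change of every physical parameter. The conclusions therefore hold on an open set of parameters. ∎

## 4 Conclusions

Identical elastic pendula on a vertically forced platform can synchronize completely while moving chaotically. This holds for any number of pendula, for rotations and for oscillations, and in every in-phase and anti-phase arrangement. The restriction of synchronization to periodic motion, asserted in [1], is therefore not a property of the model. For rotations the construction works for every value of $G=4g/(L\nu^2)$ outside a discrete set, where $L$ is close to the working length of the pendula. For oscillations it works at large amplitudes.

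Each pendulum responds stably to the motion of the platform, so all of them follow the common signal. The instability arises in the loop in which the lengths of the pendula detune the platform, and the platform in turn changes their mean tension. The chaos is present in the pendula themselves. Indeed, (3) is a damped linear equation for $y$, so on the attractor the motion of the platform is determined by theirs.

The regime is asymptotic. The chaos is a slow, small modulation of a phase-locked rotation or oscillation, and we give no numerical size for the parameter set or for the basin. The theorem says nothing about the particular parameter values simulated in [1], so it does not conflict with those computations. Stable synchronization of tumbling chaos, in which the pendula reverse direction irregularly, is not settled here.
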